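\documentclass[12pt, a4paper]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\XX}{\mathcal X}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\Zp}{\mathbb Z_p}
\title{Dense normal subgroups of hereditarily just infinite profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct a hereditarily just infinite profinite group which has every countably based profinite group as a quotient by a dense normal subgroup. This solves a problem of Caprace and Monod. The construction works for any prescribed class of composition factors other than a single cyclic group. We also obtain a topologically simple locally compact group which has all these quotients and whose compact open subgroups are hereditarily just infinite.
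\end{abstract}

\tableofcontents

\section{Introduction}
Let $G$ be an infinite profinite group. It is \textit{just infinite} if all its non-trivial closed normal subgroups are open, and \textit{hereditarily just infinite} if all its open subgroups are just infinite. These conditions only involve closed subgroups. Caprace and Monod \cite[Problem 20.3.2]{cm} ask whether a hereditarily just infinite profinite group can have a proper dense normal subgroup. We leave aside virtually abelian groups such as $\Zp$, for which the question is degenerate. The answer is then negative for pro-$p$ groups, by a result of Jaikin-Zapirain \cite{jaikin}. More generally, Nikolov and Segal \cite{ns} show that in a topologically finitely generated just infinite profinite group which is not virtually abelian, every normal subgroup is closed.

We show that without finite generation the answer is positive, and that the quotient can be prescribed. Let $\XX$ be a non-empty set of isomorphism classes of finite simple groups. An \textit{$\XX$-group} is a finite group with all composition factors in $\XX$, and a profinite group is \textit{pro-$\XX$} if its finite continuous quotients are $\XX$-groups.

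\begin{thm}\label{A}
Assume that $\XX$ does not consist of a single cyclic group. There exists a hereditarily just infinite pro-$\XX$ group $G$, not virtually abelian, with the following property. For every countably based pro-$\XX$ group $P$ there is a homomorphism of abstract groups $\varphi:G\rightarrow P$, such that for every open subgroup $U$ of $G$:
\begin{itemize}
\item[(i)] $\varphi(U)=P$;
\item[(ii)] $U\cap \Ker\varphi$ is dense in $U$.
\end{itemize}
\end{thm}

One may take $\XX$ to consist of all finite simple groups, or of $A_5$ alone, or of the cyclic groups of orders $2$ and $3$. In the last case $G$ is prosoluble. The assumption on $\XX$ is necessary, see the appendix. Since just infinite groups are countably based, Theorem \ref{A} determines which abstract groups occur as quotients of hereditarily just infinite pro-$\XX$ groups by dense normal subgroups: they are precisely the abstract quotients of countably based pro-$\XX$ groups, see Corollary \ref{classify}. For instance, $G$ maps onto $G\times G$. Every non-trivial $\XX$-group is the quotient of $G$ by $2^{2^{\aleph_0}}$ different dense normal subgroups, see Corollary \ref{count}.

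Hereditarily just infinite groups form one of the possible local types of simple totally disconnected locally compact groups, see \cite{bew}, \cite{crw}. The standard examples of this type are simple algebraic groups over local fields, and these are abstractly simple. Willis \cite{willis} has constructed topologically simple groups with proper dense normal subgroups; his examples have infinite products of finite groups as open subgroups. Our method shows that this can also happen when the compact open subgroups are hereditarily just infinite.

\begin{thm}\label{B}
There exists a second countable, totally disconnected, locally compact group $\GG$, such that:
\begin{itemize}
\item[(i)] $\GG$ is topologically simple;
\item[(ii)] every compact open subgroup of $\GG$ is hereditarily just infinite, and is not virtually prosoluble;
\item[(iii)] for every countably based profinite group $P$ there is a homomorphism of abstract groups $\GG\rightarrow P$ which maps every open subgroup onto $P$.
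\end{itemize}
\end{thm}

A compact linear group over a non-archimedean local field is virtually pro-$p$, so by (ii) the group $\GG$ is not locally isomorphic to a linear group over such a field. It is an increasing union of compact open subgroups, and so it is not compactly generated. We do not know whether a compactly generated, topologically simple group can have a non-linear hereditarily just infinite open subgroup.

We outline the proof of Theorem \ref{A}. The classical example of a dense normal subgroup is obtained from a Cartesian power of a finite group, by taking the limit of the coordinate projections along an ultrafilter. This uses infinitely many continuous homomorphisms defined on the whole group, which we cannot afford. However, the homomorphisms need only be defined on subgroups, provided that every finite subset lies in the domain of many of them, see \S\ref{gluing}. Such partial homomorphisms come from wreath products. If a finite group $\Gamma$ acts on $\Omega$, then evaluation at $\omega\in\Omega$ is a homomorphism $P^{\Omega}\rtimes \Gamma_{\omega}\rightarrow P$, where $\Gamma_\omega$ is the stabilizer. We take for $\Omega$ the disjoint union of the sets $\Gamma/H$, with $H$ running over all the $n$-generated subgroups of $\Gamma$. Then any $n$ elements have a common fixed point.

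We build $G$ as an inverse limit of such extensions with $n\rightarrow\infty$. To make it hereditarily just infinite we need a normal subgroup which contains one layer to contain the next one as well. This requires the last layer $L$ of $\Gamma$ to move every point of $\Omega$. The two requirements are compatible if $L$ is a large direct power, since an $n$-generated subgroup then meets $L$ in a very small subgroup. The details are in \S\ref{wreath} and \S\ref{construction}.

The use of iterated wreath products to build hereditarily just infinite groups is due to Wilson \cite{wilson}, who gave the first examples which are not virtually pro-$p$, among them prosoluble and infinitely generated ones. Reid \cite{reid} has described the inverse systems with hereditarily just infinite limit. The commutator computations in \S\ref{wreath} are of a standard kind. What we add is the choice of the intransitive sets $\Omega$, and the gluing of the evaluation maps. The proofs of Theorems \ref{A} and \ref{B} are self-contained.

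\section{Notation}\label{notation}
We write $[x,y]:=xyx^{-1}y^{-1}$, and $P'$ for the derived subgroup of a group $P$. The order of an element $x$ is $|x|$. A group is $n$-generated if it has a generating set with at most $n$ elements. Homomorphisms are not assumed to be continuous. The class of $\XX$-groups is closed under normal subgroups, quotients and extensions.

If $\Omega$ is a finite set then $P^{\Omega}$ is the group of functions $\Omega\rightarrow P$. For $x\in P$ and $\omega\in \Omega$ let $x_{\omega}$ be the function with value $x$ at $\omega$ and $1$ elsewhere. For a subgroup $M$ of $P$ let $M_{\omega}:=\{x_{\omega}: x\in M\}$. The support of a function is the set of points where its value is not $1$; the support of $[f,f']$ is contained in the intersection of the supports of $f$ and $f'$. If a group $\Gamma$ acts on $\Omega$ then it acts on $P^{\Omega}$ by $\gamma(f)(\omega):=f(\gamma^{-1}\omega)$, so that $\gamma(x_{\omega})=x_{\gamma\omega}$. We write elements of a semidirect product $B\rtimes\Gamma$ as $b\gamma$, and view $B$ and $\Gamma$ as subgroups.

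Except in the appendix, we assume that $\XX$ does not consist of a single cyclic group. We enumerate the non-trivial $\XX$-groups up to isomorphism and, for $n\ge 1$, let $P_n$ be the product of the first $n$ of them. Thus a given $\XX$-group is a quotient of $P_n$ for all large $n$.

We also fix an $\XX$-group $S$ and distinct primes $p$, $q$, such that:
\begin{itemize}
\item[(S1)] $S$ has trivial centre and is generated by its elements of order $q$;
\item[(S2)] $M:=S'$ is a minimal normal subgroup of $S$, of order divisible by $p$.
\end{itemize}
If $\XX$ contains a non-abelian group, we take it for $S$, and let $p$, $q$ be two prime divisors of its order. Otherwise $\XX$ contains cyclic groups $C_p$ and $C_q$ with $p\neq q$, and we take $S:=M\rtimes C_q$, where $M$ is a non-trivial irreducible $\mathbb F_p[C_q]$-module.

\section{Gluing partial homomorphisms}\label{gluing}

\begin{prop}\label{glue}
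Let $G$ be a topological group in which the open subgroups form a basis of neighbourhoods of $1$. Let $I=\coprod_{n\ge 1} I_n$ be a set. Suppose that for each $n$ and each $i\in I_n$ we are given a subgroup $G(i)$ of $G$ and a homomorphism $e_i:G(i)\rightarrow P_n$, such that:
\begin{itemize}
\item[(1)] if $F\subset G$ is finite, then for all large $n$ there is $i\in I_n$ with $F\subset G(i)$;
\item[(2)] for every open subgroup $U$ there is $n_0$ with the following property: given elements $y_i\in P_n$ for all $n\ge n_0$ and $i\in I_n$, there is $g\in U$ such that $e_i(g)=y_i$ for each of these $i$ with $g\in G(i)$.
\end{itemize}
Let $P$ be a countably based pro-$\XX$ group. Then there is a homomorphism $\varphi:G\rightarrow P$, such that $\varphi(U)=P$ and $U\cap\Ker\varphi$ is dense in $U$, for every open subgroup $U$.
\end{prop}
\begin{proof}
Write $P=\varprojlim_{k\ge 0} Q_k$, where the $Q_k$ are $\XX$-groups, $Q_0=1$ and the transition maps are surjective. Let $k(n)$ be the largest $k\le n$ such that $Q_k$ is a quotient of $P_n$, and choose a surjection $\pi_n:P_n\rightarrow Q_{k(n)}$. Then $k(n)\rightarrow\infty$.

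By (1), the sets $\{i\in I: g\in G(i)\}$ for $g\in G$, together with the sets $\coprod_{n\ge m}I_n$ for $m\ge 1$, have the finite intersection property. Let $\UU$ be an ultrafilter on $I$ containing them.

Fix $k$. If $i\in I_n$ and $k(n)\ge k$, let $e_{i,k}:G(i)\rightarrow Q_k$ be the composition of $\pi_n\circ e_i$ with $Q_{k(n)}\rightarrow Q_k$. For each $g\in G$ the function $i\mapsto e_{i,k}(g)$ is defined on a set in $\UU$. As $Q_k$ is finite, it is constant on a set in $\UU$; call this constant value $\varphi_k(g)$. Given $g,h\in G$, a single index $i$ computes $\varphi_k(g)$, $\varphi_k(h)$, $\varphi_k(gh)$ and $\varphi_{k+1}(g)$. Hence the $\varphi_k$ are compatible homomorphisms, and they define $\varphi:G\rightarrow P$.

Let $U$ be an open subgroup and let $y\in P$. For $i\in I_n$ choose $y_i\in P_n$ such that $\pi_n(y_i)$ is the image of $y$ in $Q_{k(n)}$. The element $g\in U$ given by (2) satisfies $\varphi(g)=y$. So $\varphi(U)=P$. Finally, let $u\in U$ and let $V$ be an open subgroup of $U$. There is $v\in V$ with $\varphi(v)=\varphi(u)^{-1}$, so that $uV$ meets $\Ker \varphi$.
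\end{proof}

\section{Subgroups of wreath products}\label{wreath}
In this section all groups and sets are finite. Let $\Gamma$ be a group, $D$ a normal subgroup of $\Gamma$ and $\Omega$ a $\Gamma$-set. Let $P$ be a non-trivial group and $Y$ a generating set of $P$ which is stable under conjugation. If $P$ is not perfect then $P^{\Omega}\rtimes\Gamma$ has abelian quotients which do not factor through $\Gamma$. To avoid them we replace $P^{\Omega}$ by a subgroup.

\begin{defi}\label{ample}
The pair $(\Omega, D)$ is \emph{ample for $Y$} if for all $\omega\in\Omega$ and $x\in Y$ the set
$$\{a\omega: a\in D,\ \gcd(|a|,|x|)=1\}$$
has at least three elements. In this case $B(Y,\Omega,D)$ denotes the subgroup of $P^{\Omega}$ generated by the elements
$$\delta(x,\omega,a):=x_{\omega}\,(x_{a\omega})^{-1},\qquad x\in Y,\ \omega\in\Omega,\ a\in D,\ \gcd(|a|,|x|)=1.$$
\end{defi}

Each generator is supported in a single $\Gamma$-orbit. Hence
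\begin{equation}\label{product}
B(Y,\Omega_1\sqcup\Omega_2,D)=B(Y,\Omega_1,D)\times B(Y,\Omega_2,D).
\end{equation}

\begin{lem}\label{basic}
Suppose that $(\Omega,D)$ is ample for $Y$ and set $B:=B(Y,\Omega,D)$.
\begin{itemize}
\item[(i)] $B$ is stable under $\Gamma$ and contains $(P')^{\Omega}$. In particular, $B$ is normal in $P^{\Omega}$, and is an $\XX$-group if $P$ is.
\item[(ii)] If $\omega_1,\ldots,\omega_t$ lie in distinct $\Gamma$-orbits, then evaluation at these points maps $B$ onto $P^t$.
\end{itemize}
\end{lem}
\begin{proof}
We have $\gamma(\delta(x,\omega,a))=\delta(x,\gamma\omega,\gamma a\gamma^{-1})$, so $B$ is stable under $\Gamma$. Let $x,y\in Y$ and $\omega\in\Omega$. By ampleness there are $a, a'\in D$, of orders prime to $|x|$ and $|y|$ respectively, such that $\omega$, $a\omega$, $a'\omega$ are distinct. Then
$$[\delta(x,\omega,a),\delta(y,\omega,a')]=[x,y]_{\omega}.$$
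The commutators $[x,y]$ with $x,y\in Y$ generate a normal subgroup of $P$ with abelian quotient, so they generate $P'$. This gives (i). If $a\omega_j\neq\omega_j$, then the image of $\delta(x,\omega_j,a)$ in $P^t$ has $x$ in position $j$ and $1$ elsewhere. This gives (ii).
\end{proof}

\begin{lem}\label{propagate}
Keep the assumptions of Lemma \ref{basic}. Let $X$ be a subgroup of $B\rtimes\Gamma$ which is normalized by $B$, and whose image in $\Gamma$ contains $D$. Then $X$ contains $B\rtimes D$.
\end{lem}
\begin{proof}
It is enough to show that $X$ contains $B$. Suppose not. Since $X\cap B$ is normal in $B$, there is a surjection $\psi:B\rightarrow T$ onto a simple group, which is trivial on $X\cap B$. Given $a\in D$, choose $b\in B$ with $ba\in X$. For $f\in B$ the commutator $[ba,f]=b\,a(f)\,b^{-1}f^{-1}$ lies in $X\cap B$. Hence
\begin{equation}\label{inner}
\psi(a(f))=\psi(b)^{-1}\psi(f)\psi(b),\qquad \forall f\in B.
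\end{equation}

Suppose that $T$ is abelian, so that $\psi$ is $D$-invariant by \eqref{inner}. Let $\delta=\delta(x,\omega,a)$ be one of the generators of $B$. The elements $a^j(\delta)=\delta(x,a^j\omega,a)$, for $0\le j<|a|$, have product $1$. Hence $\psi(\delta)^{|a|}=1$. Moreover, $\delta^{|x|}=1$. As $|a|$ and $|x|$ are coprime we get $\psi(\delta)=1$. So $\psi$ is trivial, a contradiction.

Suppose that $T$ is not abelian. Since $B/(P')^{\Omega}$ is abelian, $\psi$ is non-trivial on $(P')_{\omega}$ for some $\omega$. This subgroup is normal in $B$, so it maps onto $T$. By ampleness there is $a\in D$ with $a\omega\neq\omega$, and by \eqref{inner} the subgroup $(P')_{a\omega}$ also maps onto $T$. But the two subgroups commute with each other, a contradiction.
\end{proof}

We now take $P$ to be the group $S$ of \S\ref{notation}, and let $Y_S$ be the set of its elements of order $q$.

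\begin{lem}\label{start}
Suppose that $(\Omega,D)$ is ample for $Y_S$ and that $D$ is transitive on $\Omega$. Set $C:=B(Y_S,\Omega,D)$. Let $X$ be a subgroup of $C\rtimes \Gamma$ which is normalized by $C\rtimes D$, and whose image in $\Gamma$ acts non-trivially on $\Omega$. Then $X$ contains $M^{\Omega}$.
\end{lem}
\begin{proof}
By Lemma \ref{basic} we have $M^{\Omega}\subseteq C$. Choose $g=c\gamma\in X$ and $\omega\in\Omega$ with $\gamma\omega\neq\omega$, and let $z\in M$ be non-trivial. Then $f:=[g,z_{\omega}]$ lies in $X\cap M^{\Omega}$, and $f(\omega)=z^{-1}$. By (S1) there are $x,y\in Y_S$ such that $w:=[[z^{-1},x],y]\neq 1$. Choose $a,a'\in D$ of order prime to $q$, such that $\omega$, $a\omega$, $a'\omega$ are distinct. Then
$$w_{\omega}=[[f,\delta(x,\omega,a)],\delta(y,\omega,a')]\in X\cap M_{\omega}.$$
The group $X\cap M_{\omega}$ is normalized by $C$, and evaluation at $\omega$ maps $C$ onto $S$. So (S2) implies that $M_{\omega}\subseteq X$. The assertion follows by conjugating with elements of $D$.
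\end{proof}

The next lemma produces an ample pair in which any $n$ elements have a common fixed point.

\begin{lem}\label{room}
Let $A$ be a group acting by automorphisms on a group $L_0$, whose order is divisible by two distinct primes. Let $n\ge 1$. For $m\ge 1$ set $L:=L_0^m$ and $\Gamma:=L\rtimes A$, with $A$ acting diagonally. Let $\HH$ be the set of $n$-generated subgroups of $\Gamma$, and let
$$\Omega:=\coprod_{H\in\HH}\Gamma/H.$$
If $m$ is large enough, then $(\Omega,L)$ is ample for the set of elements of prime power order in any non-trivial group $P$.
\end{lem}
\begin{proof}
Set $d:=n|A|$ and $\beta:=|L_0|^{|L_0|^d}$. These numbers do not depend on $m$, so we may assume that $2^m>2\beta$.

Let $H\in\HH$. The index of $H\cap L$ in $H$ is at most $|A|$, so $H\cap L$ is $d$-generated by Schreier's lemma. Hence there are at most $|L_0|^d$ homomorphisms $H\cap L\rightarrow L_0$. They separate the elements of $H\cap L$, since they include the $m$ coordinate projections. So $|H\cap L|\le\beta$.

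Let $\omega\in\Omega$. Its stabilizer belongs to $\HH$, so the fibres of the map $L\rightarrow\Omega$, $a\mapsto a\omega$ have at most $\beta$ elements. Let $r$ be a prime, and choose $z\in L_0$ of prime order different from $r$. The $2^m$ elements of $\{1,z\}^m\subseteq L$ have order prime to $r$. Since $2^m>2\beta$, they move $\omega$ to at least three distinct points.
\end{proof}

In the situation of Lemma \ref{room}, let $Y$ be the set of elements of prime power order in $P$ and let $B:=B(Y,\Omega,L)$. For $H\in\HH$ let $\omega_H\in\Omega$ be the trivial coset in $\Gamma/H$. Since $H$ fixes $\omega_H$, the map
\begin{equation}\label{eval}
e_H:B\rtimes H\rightarrow P,\qquad b\gamma\mapsto b(\omega_H)
\end{equation}
is a homomorphism. By Lemma \ref{basic} (ii) the values $b(\omega_H)$, for $H\in\HH$, can be prescribed arbitrarily and simultaneously.

\section{Construction of $G$}\label{construction}
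We define inductively $\XX$-groups $G_n$, together with normal subgroups $D_n$ which contain at least three elements of order dividing $p$. Let $G_1:=D_1:=M\times M$. Given $(G_n,D_n)$ we make three extensions.

1) Let $G_n$ act on itself by left translation. The pair $(G_n,D_n)$ is ample for $Y_S$, so we may form $L_0:=B(Y_S,G_n,D_n)$. This group maps onto $S$, so its order is divisible by $p$ and $q$. Choose $m$ as in Lemma \ref{room}, applied to $A=G_n$, $L_0$ and $n$. Set
$$L_n:=L_0^m,\qquad \Gamma_n:=L_n\rtimes G_n.$$
By \eqref{product} we have $L_n=B(Y_S,\Delta,D_n)$, where $\Delta$ is the union of $m$ regular $G_n$-orbits. In particular $L_n$ contains $M^{\Delta}$. Hence $G_n$ acts faithfully on $L_n$, and $L_n$ contains at least three elements of order dividing $p$.

2) Let $\HH_n$ be the set of $n$-generated subgroups of $\Gamma_n$, let $\Omega_n:=\coprod_{H\in\HH_n}\Gamma_n/H$, and let $Y_n$ be the set of elements of prime power order in $P_n$. By the choice of $m$ we may set
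$$B_n:=B(Y_n,\Omega_n,L_n),\qquad E_n:=B_n\rtimes\Gamma_n.$$

3) Let $\Theta_n$ be the set $L_n$, on which $l\gamma\in\Gamma_n$ acts by $y\mapsto l\,\gamma(y)$. We let $E_n$ act through its quotient $\Gamma_n$. The subgroup $L_n$ acts simply transitively, so the pair $(\Theta_n, B_n\rtimes L_n)$ is ample for $Y_S$. Set
$$C_n:=B(Y_S,\Theta_n,B_n\rtimes L_n),\qquad G_{n+1}:=C_n\rtimes E_n,\qquad D_{n+1}:=M^{\Theta_n}.$$

By Lemma \ref{basic} (i), $G_{n+1}$ is an $\XX$-group and $D_{n+1}$ is a normal subgroup of it, which has the required elements. Let $K_n:=C_n\rtimes(B_n\rtimes L_n)$ be the kernel of the projection $G_{n+1}\rightarrow G_n$. We define
$$G:=\varprojlim_n G_n.$$
This is an infinite pro-$\XX$ group.

\begin{lem}\label{step}
Let $X$ be a subgroup of $G_{n+1}$ normalized by $K_n$, and let $\overline{X}$ be its image in $G_n$.
\begin{itemize}
\item[(i)] If $\overline{X}\neq 1$ then $X$ contains $D_{n+1}$.
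\item[(ii)] If $\overline{X}$ contains $D_n$ then $X$ contains $K_n$.
\end{itemize}
\end{lem}
\begin{proof}
If $l\gamma\in \Gamma_n$ acts trivially on $\Theta_n$, then $l=1$, since it fixes $y=1$, and then $\gamma=1$, since $G_n$ acts faithfully on $L_n$. So in (i) the image of $X$ in $E_n$ acts non-trivially on $\Theta_n$, and Lemma \ref{start} applies.

For (ii) we use Lemma \ref{propagate} three times. It shows first that the image of $X$ in $\Gamma_n$ contains $L_n$, then that the image of $X$ in $E_n$ contains $B_n\rtimes L_n$, and finally that $X$ contains $K_n$.
\end{proof}

\begin{prop}\label{hji}
The group $G$ is hereditarily just infinite.
\end{prop}
\begin{proof}
Let $U$ be an open subgroup of $G$, let $N$ be a non-trivial closed normal subgroup of $U$, and let $N_n$ be the image of $N$ in $G_n$. Choose $k$ such that $N_k\neq 1$ and $U$ contains the kernel of $G\rightarrow G_k$. For $n\ge k$ the group $N_{n+1}$ is normalized by $K_n$. By Lemma \ref{step} (i) we have $D_n\subseteq N_n$ for all $n>k$, and so by Lemma \ref{step} (ii) we have $K_n\subseteq N_{n+1}$ for all $n>k$. Hence $N_n$ contains the kernel of $G_n\rightarrow G_{k+1}$ for all $n>k$. Since $N$ is closed, it contains the kernel of $G\rightarrow G_{k+1}$, and so it is open.
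\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We check the hypotheses of Proposition \ref{glue} with $I_n:=\HH_n$. For $i=H\in\HH_n$ let $G(i)$ be the preimage of $H$ under $G\rightarrow\Gamma_n$. Let $e_i$ be the composition of the projection $G(i)\rightarrow B_n\rtimes H$ with the homomorphism \eqref{eval}.

If $F\subset G$ has at most $n$ elements, then its image in $\Gamma_n$ generates a member of $\HH_n$. This gives (1). Let $U$ be an open subgroup, and choose $n_0$ such that $U$ contains the kernel of $G\rightarrow G_{n_0}$. Suppose that elements $y_H\in P_n$ are given for $n\ge n_0$ and $H\in\HH_n$. By Lemma \ref{basic} (ii) there is $b_n\in B_n$ with $b_n(\omega_H)=y_H$ for all $H\in\HH_n$. Set $g_{n_0}:=1$ and
$$g_{n+1}:=b_ng_n\in B_n\rtimes G_n\subseteq G_{n+1},\qquad n\ge n_0.$$
The sequence $(g_n)$ defines an element $g\in U$, whose image in $E_n$ is $b_ng_n$. This gives (2).

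Proposition \ref{glue} now yields (i) and (ii), and Proposition \ref{hji} says that $G$ is hereditarily just infinite. Taking $P=S$ in (i) shows that no open subgroup of $G$ is abelian.
\end{proof}

\begin{cor}\label{classify}
For an abstract group $Q$ the following are equivalent:
\begin{itemize}
\item[(a)] $Q$ is the quotient of $G$ by a dense normal subgroup;
\item[(b)] $Q$ is a quotient of some just infinite pro-$\XX$ group;
\item[(c)] $Q$ is a quotient of some countably based pro-$\XX$ group.
\end{itemize}
\end{cor}
\begin{proof}
Clearly (a) implies (b). In a just infinite profinite group, a strictly decreasing sequence of open normal subgroups has intersection of infinite index, hence trivial. So the group is countably based, and (b) implies (c). Given a surjection $P\rightarrow Q$ as in (c), compose it with the homomorphism $\varphi$ of Theorem \ref{A}. The kernel contains $\Ker\varphi$, so it is dense.
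\end{proof}

\begin{cor}\label{count}
Let $Q$ be a non-trivial $\XX$-group. Then $G$ has exactly $2^{2^{\aleph_0}}$ dense normal subgroups with quotient isomorphic to $Q$.
\end{cor}
\begin{proof}
Apply Theorem \ref{A} with $P=Q^{\mathbb N}$. Taking limits along the $2^{2^{\aleph_0}}$ ultrafilters on $\mathbb N$ gives surjections $P\rightarrow Q$ with distinct kernels. Their preimages under $\varphi$ are distinct and dense. The upper bound holds because $G$ has cardinality $2^{\aleph_0}$.
\end{proof}

\section{The locally compact case}\label{simple}
In this section $\XX$ consists of all finite simple groups, and $S$ is the alternating group of degree $5$. We modify the construction by embedding each finite group in a simple one before extending it.

We define finite non-abelian simple groups $T_n$ inductively, starting with $T_1:=S$. Given $T_n$, let it act on itself by left translation, and choose $m$ as in Lemma \ref{room}, applied to $A=T_n$, $L_0=S^{T_n}$ and $n$. Set $L_n:=L_0^m$ and $\Gamma_n:=L_n\rtimes T_n$. Define $\HH_n$, $B_n$ and $E_n=B_n\rtimes\Gamma_n$ as in step 2) of \S\ref{construction}. Let $T_{n+1}$ be an alternating group containing $E_n$. Thus we have maps
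$$T_n\twoheadleftarrow E_n\hookrightarrow T_{n+1}.$$
We now write $K_n:=B_n\rtimes L_n$ for the kernel of $E_n\rightarrow T_n$.

\begin{lem}\label{step2}
A subgroup $X$ of $E_n$ which is normalized by $K_n$ and has non-trivial image in $T_n$ contains $K_n$.
\end{lem}
\begin{proof}
We have $L_n=S^{\Delta}$, where $T_n$ acts freely on $\Delta$. The image $\overline{X}$ of $X$ in $\Gamma_n$ is normalized by $L_n$, and contains an element $g=l\gamma$ with $\gamma\neq 1$. For $\omega\in\Delta$ and $x,y\in S$ we have $\gamma\omega\neq\omega$, so
$$[x^{-1},y]_{\omega}=[[g,x_{\omega}],y_{\omega}]\in\overline{X}.$$
Since $S$ is perfect, $\overline{X}$ contains $L_n$. The assertion follows from Lemma \ref{propagate}.
\end{proof}

For $k\ge 1$ let $\GG_k$ be the closed subgroup of $\prod_{n\ge k}T_n$ consisting of the sequences $(g_n)_{n\ge k}$, such that for all $n\ge k$ the element $g_{n+1}$ lies in $E_n$ and has image $g_n$ in $T_n$. The projection $\GG_k\rightarrow T_k$ is surjective; let $V_k$ be its kernel. Forgetting $g_k$ identifies $\GG_k$ with the preimage of $E_k$ in $\GG_{k+1}$, which is an open subgroup. We define
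$$\GG:=\bigcup_{k\ge 1}\GG_k,$$
with the topology for which each $\GG_k$ is an open subgroup. This group is second countable, totally disconnected and locally compact. The $V_k$ form a decreasing basis of neighbourhoods of $1$, and $V_k/V_{k+1}\cong K_k$. Since $S$ is a composition factor of each $K_k$, the compact open subgroups of $\GG$ are infinite and not virtually prosoluble.

\begin{prop}\label{open}
A non-trivial closed subgroup $N$ of $\GG$ with open normalizer is open. If $N$ is normal then $N=\GG$.
\end{prop}
\begin{proof}
Let $g\in N$ be non-trivial. For all large $k$ we have $g\in\GG_k$, $g_k\neq 1$, and $V_k$ normalizes $N$. Fix such a $k$. For $n\ge k$ the image of $N\cap\GG_k$ in $T_{n+1}$ is a subgroup of $E_n$, which is normalized by $K_n$ and has non-trivial image in $T_n$. By Lemma \ref{step2} it contains $K_n$. Thus $V_n=(N\cap V_n)V_{n+1}$ for all $n\ge k$. As $N$ is closed, it contains $V_k$.

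If $N$ is normal, then the image of $N\cap\GG_k$ in the simple group $T_k$ is normal and non-trivial. Hence $N$ contains $\GG_k$ for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Parts (i) and (ii) follow from Proposition \ref{open} and the remark preceding it. For (iii) we use Proposition \ref{glue} with $I_n:=\HH_n$. For $i=H\in\HH_n$ let $\GG(i)$ be the group of $g\in\GG_n$ with $g_{n+1}\in B_n\rtimes H$, and set $e_i(g):=e_H(g_{n+1})$.

A finite subset of $\GG$ lies in $\GG_n$ and has at most $n$ elements, once $n$ is large. This gives (1). Given an open subgroup $U$, choose $n_0$ with $V_{n_0}\subseteq U$. Given elements $y_H\in P_n$ for $n\ge n_0$ and $H\in\HH_n$, choose $b_n\in B_n$ with $b_n(\omega_H)=y_H$ for all $H\in\HH_n$. The sequence defined by $g_{n_0}:=1$ and $g_{n+1}:=b_ng_n\in E_n$ is an element of $V_{n_0}$, and it satisfies (2).
\end{proof}

\appendix
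\section{Pro-$p$ groups}
We recall why the assumption on $\XX$ in Theorem \ref{A} is needed. The following statement is known, see \cite{jaikin}.

\begin{lem}
A just infinite pro-$p$ group $G$ with a proper dense normal subgroup $N$ is isomorphic to $\Zp$.
\end{lem}
\begin{proof}
An infinite elementary abelian pro-$p$ group is not just infinite. So the Frattini subgroup of $G$ is non-trivial, hence open. Since $N$ is dense, it contains elements $g_1,\ldots,g_d$ which generate $G$ modulo the Frattini subgroup, and hence generate $G$ topologically. In this situation the closure of $G'$ is the set of products $[g_1,x_1]\cdots[g_d,x_d]$ with $x_j\in G$, see the proof of \cite[Prop. 1.19]{ddms}. It is therefore contained in $N$. If it were non-trivial, then $N$ would be open as well as dense, and so equal to $G$. Hence $G$ is abelian, and a just infinite abelian pro-$p$ group is isomorphic to $\Zp$.
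\end{proof}

\end{document}
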